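\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbf D}
\newcommand{\E}{\mathbf E}
\newcommand{\p}{\mathbf P}
\newcommand{\Fh}{\mathfrak h}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CN}{\mathcal N}
\newcommand{\CS}{\mathcal S}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\QLE}{\mathrm{QLE}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\title{A short proof of the existence of\\ quantum Loewner evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

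\begin{document}
\maketitle

\begin{abstract}
How much machinery does it take to construct quantum Loewner evolution? Miller and Sheffield obtained stationary solutions of the $\QLE(\gamma^2,\eta)$ dynamics as limits of radial $\SLE_\kappa$ whose tip is repeatedly resampled. We give a short, self-contained proof of their theorem. We treat the driving measure as the conditional law of the tip given the field, so that Bayes' rule replaces the theory of Liouville boundary measures. We take limits only of the field and the driving measure, for which compactness is automatic. One argument covers every $\kappa>0$.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Quantum Loewner evolution (QLE) was proposed in \cite{MS} as a continuum model of dielectric breakdown (DBM) on a Liouville quantum gravity surface. A hull grows inward from the unit circle under the Loewner equation, and its driving measure is an exponential of the values that a Gaussian free field (GFF) takes along the current boundary. Those values form a distribution, and their exponential depends on them only measurably. This is the main obstacle to passing from an approximate solution to an exact one.

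We use the same $\SLE$ approximations as \cite{MS}, but analyze them differently. There are three simplifications.

\begin{enumerate}
\item \emph{The driving measure is a conditional law.} The field has a logarithmic singularity at a uniform boundary point $U$. The $n$th approximation to the driving measure is exactly the law of $U$ given the first $n$ Fourier coefficients of the field. Martingale convergence then shows both that the measure exists and that resampling $U$ from it preserves the joint law. This replaces the facts about quantum boundary length in \cite[Section 4.4]{MS}.

\item \emph{No estimate is needed to take the limit.} The initial field has a fixed law and the driving measure lies in a compact space. The field at time $t$ is a continuous function of this pair, and its law is also fixed. Consequently every bounded \emph{measurable} function of it passes to the limit, including the exponential. This replaces the tightness argument and the two-parameter approximation in \cite[Sections 6.4 and 6.5]{MS}.

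\item \emph{Locality can be checked one test function at a time.} Adding a test function to the field does not affect the growth until its support is reached. This gives an identity that survives weak limits. We need neither Hausdorff limits of hulls nor the general theory of local sets.
\end{enumerate}

Beyond the definition of the GFF, the proof uses only textbook probability and complex analysis. No result of \cite{MS} is assumed.

\subsection{Background on earlier work}

The theorem and the resampling scheme are due to Miller and Sheffield \cite{MS}, whose proof is the only earlier one we know. Variants of QLE in quantum natural time are constructed in \cite{MS2} and by Ang and Mithal \cite{AM}; the latter note that the QLE dynamics have not been established for their processes. Dub\'edat and Falconet \cite{DF} prove an infinitesimal invariance identity for a related evolution when $\gamma^2=8/3$.

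Several ideas below come from elsewhere. The It\^o computation of Section~\ref{sec:coupling} is Sheffield's quantum zipper argument \cite{She}, in the radial form of \cite[Section 5]{MS}. The study of multiplicative chaos through a marked point goes back to Kahane and Peyri\`ere \cite{KP}, and our use of it is closest to Shamov's randomized shifts \cite{Sha}; see also \cite{DS,Aru}. Exploiting fixed marginals to handle measurable coefficients is a known device for constructing stationary and mimicking processes \cite{KS,BS}. Local sets, and their stability under limits, come from Schramm and Sheffield \cite{SS}. The comparison of two Gaussian fields in Section~\ref{sec:scaling} is an easy case of an idea of Junnila, Saksman and Webb \cite{JSW}.

\subsection{Measure-driven Loewner evolution}
\label{sec:loewner}

Let $\D$ be the unit disk and $du$ the uniform probability measure on $\partial\D$. Let $\CN$ be the set of measures on $[0,\infty)\times\partial\D$ whose first marginal is Lebesgue measure. It is compact and metrizable under weak convergence on bounded time intervals. We recall the standard construction of the associated flow (compare \cite{JST}). Put $\Phi(u,z)=z(u+z)/(u-z)$. For $\varsigma\in\CN$, solve
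\begin{equation}
\label{eq:loewner}
f_{s,t}(z)=z-\int_{[s,t]\times\partial\D}\Phi(u,f_{r,t}(z))\,d\varsigma(r,u),\qquad 0\le s\le t,
\end{equation}
backward in $s$. Since $(u+z)/(u-z)$ has positive real part, the solution stays in the closed disk of radius $|z|$, where $\Phi(u,\cdot)$ is bounded and Lipschitz uniformly in $u$. So the solution exists and is unique. The map $f_{s,t}\colon\D\to\D$ is univalent and fixes $0$, with $f_{s,t}'(0)=e^{s-t}$ and $f_{r,t}=f_{r,s}\circ f_{s,t}$. Write
\[
f_t=f_{0,t},\qquad D_t=f_t(\D),\qquad K_t=\ol\D\setminus D_t,\qquad g_t=f_t^{-1}.
\]
As $g_s\circ f_t=f_{s,t}$, equation \eqref{eq:loewner} says that $(g_t)$ is the radial Loewner evolution driven by $\varsigma$. By Arzel\`a--Ascoli and uniqueness, $f_t$ depends continuously on $(t,\varsigma)$ in the locally uniform topology. By \eqref{eq:loewner} and Cauchy's estimate, there are constants $c_r$, independent of $\varsigma$, with
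\begin{equation}
\label{eq:small}
|f_t(z)-z|+|f_t'(z)-1|\le c_r t\qquad\text{for } |z|\le r<1.
\end{equation}

\subsection{Main result}

Fix $\kappa>0$ and set $\gamma=\min(\sqrt\kappa,4/\sqrt\kappa)$ and
\begin{equation}
\label{eq:constants}
\alpha=-\frac1{\sqrt\kappa},\qquad Q=\frac2\gamma+\frac\gamma2=\frac2{\sqrt\kappa}+\frac{\sqrt\kappa}2,\qquad a=\frac{\kappa+6}{2\sqrt\kappa},\qquad \eta=\frac3\kappa-\frac12 .
\end{equation}
Let $H$ be a free boundary GFF on $\D$ and let $U$ be an independent uniform point of $\partial\D$. The field on which QLE grows is
\begin{equation}
\label{eq:field}
h=H+m_U,\qquad m_u(z)=\frac2{\sqrt\kappa}\log|z-u|-a\log|z|,
\end{equation}
viewed modulo additive constants. We call its law $\mu$.

For a harmonic function $x=\re\sum_{k\ge0}c_kz^k$ on $\D$, let $S_nx=\re\sum_{k\le n}c_kz^k$ and define measures on $\partial\D$ by
\begin{equation}
\label{eq:N}
M_n(x)=\exp\Big(\alpha S_nx(u)-\alpha^2\sum_{k=1}^n\frac1k\Big)du,\qquad N(x)=\lim_{n\to\infty}\frac{M_n(x)}{M_n(x)(\partial\D)},
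\end{equation}
whenever the weak limit exists. Thus $N(x)$ is $e^{\alpha x}du$, normalized to have mass one. The next two definitions restate those of \cite[Section 1]{MS}.

\begin{definition}
\label{def:dynamics}
Let $\nu_t$ be probability measures on $\partial\D$, and let $\Fh_t$ be harmonic functions on $\D$ that vanish at $0$ and are jointly continuous in $(t,z)$. A random triple $(\nu_t,g_t,\Fh_t)_{t\ge0}$ coupled with $h$ \textbf{solves the QLE dynamics} if the following hold.
\begin{enumerate}
\item[(a)] $(g_t)$ is the Loewner evolution driven by $d\nu_t\,dt$.
\item[(b)] Each $K_t$ is \textbf{local} for $h$. That is, $h+a\log|\cdot|=\CC_t+h^{(t)}$ modulo constants, where the distribution $\CC_t$ on $\D$ is harmonic in $D_t$ and, given $(K_t,\CC_t)$, the field $h^{(t)}$ is a zero boundary GFF on $D_t$. Moreover, almost surely
\begin{equation}
\label{eq:arrow}
\Fh_t(z)=\CC_t(f_t(z))-a\log|f_t(z)/z|+Q\log|f_t'(z)|+\text{const}.
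\end{equation}
(The first two terms are the harmonic extension of $h$ from $\partial D_t$, evaluated at $f_t(z)$.)
\item[(c)] Almost surely, $\nu_t=N(\Fh_t)$ for almost every $t$.
\end{enumerate}
\end{definition}

We write $\propto$ for equality of measures up to a factor in $(0,\infty)$, and $\psi^*\nu$ for the measure $A\mapsto\nu(\psi(A))$.

\begin{definition}
\label{def:scaling}
A solution has \textbf{$\eta$-DBM scaling} if the following holds for every coupling of it with a copy $(\wt\nu_t,\wt g_t,\wt\Fh_t)$. Fix $t\ge0$, an open arc $I\subset\partial\D$, and a conformal map $\psi$ from a neighborhood of $I$ in $\D$ into $\D$ that carries $I$ into $\partial\D$. Then, almost surely on the event
\begin{equation}
\label{eq:event}
\wt\Fh_t(z)-\Fh_t(\psi(z))-Q\log|\psi'(z)|\to0\quad\text{as } z\to I,
\end{equation}
we have $\psi^*\nu_t\propto|\psi'|^{2+\eta}\,\wt\nu_t$ on $I$.
\end{definition}

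\begin{theorem}[{\cite[Theorem 1.3]{MS}}]
\label{thm:main}
Let $\gamma\in(0,2]$. Suppose that either $\kappa=\gamma^2$ and $\eta=\frac3{\gamma^2}-\frac12$, or $\kappa=\frac{16}{\gamma^2}$ and $\eta=\frac{3\gamma^2}{16}-\frac12$. There is a triple $(\nu_t,g_t,\Fh_t)$, coupled with the field \eqref{eq:field}, that solves the QLE dynamics with $\alpha=-1/\sqrt\kappa$ and has $\eta$-DBM scaling. The process $(\nu_t,\Fh_t)$ is stationary, and $h\circ f_t+Q\log|f_t'|$ has law $\mu$ for every $t$.

More precisely, the radial $\SLE_\kappa$ approximations of Section~\ref{sec:approx} have subsequential limits, and each such limit gives a triple with these properties.
\end{theorem}

The construction in \cite{MS} is carried out for $\kappa>1$, with the remark that it degenerates to ordinary $\SLE$ when $\kappa\le1$. We will not need to locate this transition.

\subsection{Outline}

Section~\ref{sec:prelim} identifies $N$ as a conditional law, and Section~\ref{sec:coupling} shows that radial $\SLE$ preserves $\mu$. Section~\ref{sec:existence} builds the stationary solution from these two facts. Section~\ref{sec:scaling} checks the scaling property, which involves only the law of the solution at a single time.

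\section{Preliminaries}
\label{sec:prelim}

\subsection{Gaussian free fields}
\label{sec:gff}

Write $(\phi,\phi')_\nabla=\frac1{2\pi}\int\nabla\phi\cdot\nabla\phi'$. The zero boundary GFF on a domain $D\subseteq\D$ is $\sum_k\xi_k\phi_k$, where the $\xi_k$ are independent standard normals and $(\phi_k)$ is an orthonormal basis of the $(\cdot,\cdot)_\nabla$-completion of $C_c^\infty(D)$. The series converges almost surely in $H^{-1}(\D)$, and its covariance is the Dirichlet Green's function $G_D$. The free boundary GFF on $\D$ has covariance
\[
G(z,w)=-\log|z-w|-\log|1-z\ol w|=G_\D(z,w)+\Gamma(z,w)
\]
on test functions of mean zero, where $\Gamma(z,w)=-2\log|1-z\ol w|=\sum_{k\ge1}\frac2k\re(z^k\ol w^k)$. We can therefore write \eqref{eq:field} as
\begin{equation}
\label{eq:decomp}
h=h^\circ+\Fh-a\log|\cdot|,\qquad \Fh=X+\alpha\Gamma(\cdot,U),\qquad X(z)=\sum_{k\ge1}\sqrt{2/k}\,\re(\beta_kz^k).
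\end{equation}
Here $h^\circ$ is a zero boundary GFF on $\D$, the real and imaginary parts of the $\beta_k$ are standard normals, and all of these and $U$ are independent.

We will need a rule that recovers $\Fh$ by looking at $h$ only near $\partial\D$. Let $\chi_j$ be a smooth radial probability density with compact support in $\{1-2^{-j}<|z|<1\}$. For any distribution $h$ on $\D$, put
\[
\Fh[h]=\re\sum_{k\ge1}c_kz^k,\qquad c_k=2\lim_{j\to\infty}(h,\chi_jz^{-k}),
\]
if these limits exist and the series converges in $\D$. Otherwise put $\Fh[h]=0$. This Borel map is unchanged if we add to $h$ a constant, a multiple of $\log|\cdot|$, or a compactly supported function.

Since $G_\D\ge0$ and its average over the circles of radii $r,r'$ about $0$ is $-\log\max(r,r')$, we have $\E|(h^\circ,\chi_jz^{-k})|^2=O(2^{-j})$ for each $k\ge0$. So these pairings tend to $0$ almost surely. It follows that, almost surely,
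\begin{equation}
\label{eq:project}
\Fh[h^\circ+F]=F-F(0)\qquad\text{for every harmonic function $F$ on $\D$.}
\end{equation}
In particular $\Fh[h]=\Fh$ in \eqref{eq:decomp}. The field $h$ also determines $h^\circ$, as the representative of $h-\Fh[h]+a\log|\cdot|$ whose pairing with $\chi_j$ tends to $0$.

\subsection{The boundary measure as a conditional law}

Let $\nu[h]=N(\Fh[h])$ when this exists, and $\nu[h]=du$ otherwise.

\begin{proposition}
\label{prop:bayes}
In \eqref{eq:decomp}, the limit $N(\Fh)$ exists almost surely. It is the conditional law of $U$ given $\Fh$, and also the conditional law of $U$ given $h$.
\end{proposition}

\begin{proof}
We have $\Fh=\sum_k\sqrt{2/k}\,\re(\zeta_kz^k)$ with $\zeta_k=\beta_k+\alpha\sqrt{2/k}\,\ol U^k$. Given $U=u$, the density of $(\zeta_1,\dots,\zeta_n)$ with respect to the law of $(\beta_1,\dots,\beta_n)$ is
\begin{equation}
\label{eq:likelihood}
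\prod_{k=1}^n\exp\Big(\alpha\sqrt{2/k}\,\re(\zeta_ku^k)-\frac{\alpha^2}k\Big)=\frac{dM_n(\Fh)}{du}(u).
\end{equation}
By Bayes' rule, $M_n(\Fh)$ normalized to have mass one is the law of $U$ given $\zeta_1,\dots,\zeta_n$. L\'evy's upward theorem, applied to a countable dense subset of $C(\partial\D)$, shows that these measures converge almost surely to the law of $U$ given $\Fh$. Conditioning also on the independent field $h^\circ$ changes nothing.
\end{proof}

\section{The radial $\SLE$/GFF coupling}
\label{sec:coupling}

Given a field $h$ and a driving measure $\varsigma$, write
\[
h_t=h\circ f_t+Q\log|f_t'|\qquad\text{modulo constants.}
\]
We identify a driving function $t\mapsto U_t\in\partial\D$ with the image of Lebesgue measure under $t\mapsto(t,U_t)$. The next statement is the only fact about $\SLE$ that we use. Its proof follows \cite{She,MS}.

\begin{proposition}
\label{prop:zipper}
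Let $(h,U)$ be as in \eqref{eq:field}. Drive the Loewner evolution by $U_t=Ue^{i\sqrt\kappa B_t}$, where $B$ is an independent standard Brownian motion. Then $h_T$ has law $\mu$ for every $T\ge0$.
\end{proposition}

\begin{proof}
Reverse time by setting $V_s=U_{T-s}$ and $q_s=f_{T-s,T}$, so that $\partial_sq_s=-\Phi(V_s,q_s)$ and $q_0(z)=z$. Because $U$ is uniform, $V_s=V_0e^{i\sqrt\kappa W_s}$ with $V_0$ uniform, $W$ a standard Brownian motion, and $V_0,W,H$ independent. Let
\[
Y_s=m_{V_s}\circ q_s+Q\log|q_s'|,\qquad\text{so that}\qquad Y_0=m_{V_0},\quad h_T=H\circ q_T+Y_T .
\]
Fix $z\ne0$, and put $w=q_s(z)/V_s$ and $p=(1+w)/(1-w)$. Then $d\log w=-p\,ds-i\sqrt\kappa\,dW_s$. Also $w\partial_w\log(1-w)=(1-p)/2$ and $w\partial_wp=(p^2-1)/2$. It\^o's formula gives
\begin{align*}
d\log(1-w)&=\Big(\frac{p^2-p}2+\frac\kappa8(p^2-1)\Big)ds+\frac{i\sqrt\kappa}2(p-1)\,dW_s,\\
d\log q_s&=-p\,ds,\qquad\qquad d\log q_s'=-\Big(p+\frac{p^2-1}2\Big)ds.
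\end{align*}
Multiply these by $2/\sqrt\kappa$, $-a$ and $Q$, add, and take real parts. By \eqref{eq:constants}, the drift terms in $p$ and $p^2$ cancel, leaving
\begin{equation}
\label{eq:dY}
dY_s(z)=\kappa^{-1/2}\,ds-\im p\;dW_s .
\end{equation}
For a second point $\wt z$, with corresponding value $\wt p$, the Loewner equation gives
\begin{align*}
\partial_s\log\big(q_s(z)-q_s(\wt z)\big)&=1-\tfrac12(1+p)(1+\wt p),\\
\partial_s\log\big(1-q_s(z)\ol{q_s(\wt z)}\big)&=\tfrac12(p-1)\big(\ol{\wt p}-1\big),
\end{align*}
and hence
\begin{equation}
\label{eq:dG}
\partial_sG(q_s(z),q_s(\wt z))=\re p+\re\wt p-1-\im p\,\im\wt p .
\end{equation}

Let $\rho\in C_c^\infty(\D)$ have mean zero, and let $E_s=\iint\rho(z)G(q_s(z),q_s(\wt z))\rho(\wt z)\,dz\,d\wt z$ be the variance of $(H\circ q_s,\rho)$ given $V$. Since $|w|\le|z|$, the function $p$ is uniformly bounded on the support of $\rho$. We may thus integrate \eqref{eq:dY} and \eqref{eq:dG} against $\rho$ to get
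\[
d(Y_s,\rho)=-(\im p,\rho)\,dW_s,\qquad dE_s=-(\im p,\rho)^2\,ds .
\]
So $\exp(i(Y_s,\rho)-E_s/2)$ is a bounded martingale, and
\[
\E e^{i(h_T,\rho)}=\E e^{i(Y_T,\rho)-E_T/2}=\E e^{i(m_{V_0},\rho)-E_0/2}=\E e^{i(h,\rho)}.\qedhere
\]
\end{proof}

\section{Existence of QLE}
\label{sec:existence}

In this section we prove all of Theorem~\ref{thm:main} except the scaling property. Let $\CD$ be the Polish space $H^{-1}_{\rm loc}(\D)$ modulo constants. On $\CD\times\CN$ we have the semigroup of time shifts
\[
\Theta_t(h,\varsigma)=\big(h_t,\ \varsigma(t+\cdot)\big).
\]
The shift is jointly continuous in $(t,h,\varsigma)$. Indeed, $f_t$ is continuous in $(t,\varsigma)$. If univalent self-maps of $\D$ converge locally uniformly to a univalent map, then the corresponding composition operators are equicontinuous on $H^{-1}_{\rm loc}(\D)$ and converge on the dense set of smooth functions.

\subsection{Approximations}
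\label{sec:approx}

Fix $\delta>0$. Sample $h$ from $\mu$ and let $B$ be an independent Brownian motion. For $k=0,1,2,\dots$ in turn, sample $U_{k\delta}$ from $\nu[h_{k\delta}]$ and set
\[
U_t=U_{k\delta}\,e^{i\sqrt\kappa(B_t-B_{k\delta})}\qquad\text{for } k\delta\le t<(k+1)\delta .
\]
This is radial $\SLE_\kappa$ with its tip resampled every $\delta$ units of time. We carry out each sampling by applying an inverse distribution function to a fresh uniform variable. The driving measure $\varsigma$ is then a function of $(h,\omega)$, where $\omega$ consists of $B$ and the uniform variables and is independent of $h$. Let $\p_\delta$ be the law of $(h,\varsigma)$.

\begin{lemma}
\label{lem:approx}
The law $\p_\delta$ is invariant under $\Theta_\delta$, and under it $h_t$ has law $\mu$ for every $t\ge0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:bayes}, $(h,U_0)$ has the law of the pair $(h,U)$ in \eqref{eq:field}. By Proposition~\ref{prop:zipper}, $h_t$ has law $\mu$ for $t\le\delta$. At time $\delta$ the construction restarts from $h_\delta$ with independent randomness.
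\end{proof}

\subsection{Subsequential limits and their driving measure}

The laws $\p_\delta$ are tight, since their first marginal is $\mu$ and $\CN$ is compact. From now on, $\p$ denotes any weak limit along a sequence $\delta\to0$.

\begin{proposition}
\label{prop:limit}
The law $\p$ is invariant under every $\Theta_t$. Under $\p$, each $h_t$ has law $\mu$, and almost surely $d\varsigma(t,u)=d\nu[h_t](u)\,dt$.
\end{proposition}

\begin{proof}
By Skorokhod's theorem, we can take pairs $(h^\delta,\varsigma^\delta)$ of law $\p_\delta$ that converge almost surely to a pair $(h,\varsigma)$ of law $\p$. Write $[t]=\delta\lfloor t/\delta\rfloor$. Then $\Theta_{[t]}(h^\delta,\varsigma^\delta)\to\Theta_t(h,\varsigma)$, so the first two claims follow from Lemma~\ref{lem:approx}.

Next, for every $t$ and every bounded Borel function $F$ on $\CD$,
\begin{equation}
\label{eq:borel}
\E\big|F(h^\delta_{[t]})-F(h_t)\big|\to0 .
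\end{equation}
This is clear when $F$ is continuous. Both fields have law $\mu$, so replacing $F$ by $F'$ changes the left side by at most $2\|F-F'\|_{L^1(\mu)}$. Bounded continuous functions are dense in $L^1(\mu)$, and \eqref{eq:borel} follows.

Now fix $T>0$ and a continuous $\phi\colon\partial\D\to[-1,1]$, and take $F(h)=\int\phi\,d\nu[h]$. If $U^\delta$ is the driving function of $\varsigma^\delta$, then
\begin{align*}
\int_{[0,T]\times\partial\D}\phi\,d\varsigma^\delta-\int_0^TF(h_t)\,dt
={}&\int_0^T\big(\phi(U^\delta_t)-\phi(U^\delta_{[t]})\big)dt+\int_0^T\big(\phi(U^\delta_{[t]})-F(h^\delta_{[t]})\big)dt\\
&+\int_0^T\big(F(h^\delta_{[t]})-F(h_t)\big)dt .
\end{align*}
The first integral on the right tends to $0$ in $L^1$ because $\phi$ is uniformly continuous. By the sampling rule, the second is a sum of martingale differences, one for each step, so its second moment is at most $4T\delta$. The third tends to $0$ in $L^1$ by \eqref{eq:borel} and dominated convergence. Hence $\int_{[0,T]\times\partial\D}\phi\,d\varsigma=\int_0^TF(h_t)\,dt$ almost surely. Countably many pairs $(T,\phi)$ determine $\varsigma$.
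\end{proof}

\subsection{Locality}

We now verify Definition~\ref{def:dynamics}(b). Write $\varsigma|_t$ for the restriction of $\varsigma$ to $[0,t]\times\partial\D$, and let $h^\circ$ and $\Fh$ be the components \eqref{eq:decomp} of $h$.

\begin{proposition}
\label{prop:local}
Fix $t\ge0$. Under $\p$ we can write $h^\circ+\Fh=\CC_t+h^{(t)}$, where $\CC_t$ is harmonic in $D_t$ and, given $(\varsigma|_t,\Fh,\CC_t)$, the field $h^{(t)}$ is a zero boundary GFF on $D_t$. Almost surely, $\Fh[h_t]$ is given by the right side of \eqref{eq:arrow}.
\end{proposition}

For $\phi\in C_c^\infty(\D)$, let $\xi_\phi=-\frac1{2\pi}(h+a\log|\cdot|,\Delta\phi)$. This is a continuous function of $h$, and it equals $(h^\circ,\phi)_\nabla$. If $\|\phi\|_\nabla=1$, then under $\mu$
\begin{equation}
\label{eq:indep}
\xi_\phi\text{ is a standard normal independent of }h-\xi_\phi\phi .
\end{equation}
The key point is that conditioning on the growth preserves this property for test functions in the unexplored region.

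\begin{lemma}
\label{lem:indep}
Almost surely, \eqref{eq:indep} holds under the conditional law $\p(\,\cdot\mid\varsigma|_t)$ for all $\phi\in C_c^\infty(D_t)$ with $\|\phi\|_\nabla=1$.
\end{lemma}

\begin{proof}
Fix $\phi\in C_c^\infty(\D)$ with $\|\phi\|_\nabla=1$. Let $O$ be the set of values of $\varsigma|_t$ for which $\operatorname{supp}\phi\subset D_t$. It is open, by Rouch\'e's theorem and the continuity of $f_t$ in $\varsigma$.

Consider the approximation with $\omega$ fixed, and suppose that $\varsigma|_t\in O$. Then adding $c\phi$ to $h$ does not change $\varsigma|_t$. Indeed, if the two evolutions agree up to time $k\delta\le t$, their fields at that time differ by the compactly supported function $c\phi\circ f_{k\delta}$. They therefore use the same measure $\nu[h_{k\delta}]$ and agree up to time $(k+1)\delta$.

So the event $\{\varsigma|_t\in O\}$, and the value of $\varsigma|_t$ on that event, are functions of $(h-\xi_\phi\phi,\omega)$. By \eqref{eq:indep}, under $\p_\delta$ we have
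\begin{equation}
\label{eq:closed}
\E\Big[\big(e^{i\theta\xi_\phi}-e^{-\theta^2/2}\big)\,F(h-\xi_\phi\phi,\varsigma|_t)\Big]=0
\end{equation}
for every real $\theta$ and every bounded Borel $F$ that vanishes off $\CD\times O$. For continuous $F$ this identity passes to $\p$. Since $O$ is open, it then holds under $\p$ for all such Borel $F$.

Thus, almost surely on $\{\varsigma|_t\in O\}$, property \eqref{eq:indep} holds conditionally on $\varsigma|_t$. For each finite union of closed rational disks in $\D$, apply this to a countable $C^\infty$-dense set of the unit-norm test functions supported there. The lemma follows, because \eqref{eq:indep} is preserved under limits in $C_c^\infty(\D)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Condition on $\varsigma|_t$. Fix a $(\cdot,\cdot)_\nabla$-orthonormal basis $(e_k)$ of test functions on $\D$. Then $\phi_k=e_k\circ g_t$ is such a basis on $D_t$. Put $\xi_k=\xi_{\phi_k}$. The $\xi_j$ with $j\ne k$ are functions of $h-\xi_k\phi_k$, so by Lemma~\ref{lem:indep} the $\xi_k$ are independent standard normals. Hence $h^{(t)}=\sum_k\xi_k\phi_k$ is a zero boundary GFF on $D_t$.

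Let $\CC_t=h^\circ+\Fh-h^{(t)}$. For each $k$, the rules of Section~\ref{sec:gff} recover $\Fh$ and $h^\circ-\xi_k\phi_k$ from $h-\xi_k\phi_k$. So $(\Fh,\CC_t,(\xi_j)_{j\ne k})$ is a function of $h-\xi_k\phi_k$, and is independent of $\xi_k$. As $k$ is arbitrary, $(\Fh,\CC_t)$ is independent of $h^{(t)}$.

By the lemma, $\phi\mapsto\xi_\phi$ is a linear isometry from $(C_c^\infty(D_t),\|\cdot\|_\nabla)$ into $L^2$. Hence $\xi_\phi=\sum_k(\phi,\phi_k)_\nabla\,\xi_k$ almost surely, which says that $(\CC_t,\Delta\phi)=0$. Taking a countable dense set of $\phi$ and applying Weyl's lemma, we find that $\CC_t$ is harmonic in $D_t$. Finally,
\[
h_t=\sum_k\xi_ke_k+\Big(\CC_t\circ f_t-a\log|f_t(z)/z|+Q\log|f_t'|\Big)-a\log|z| .
\]
The sum is a zero boundary GFF on $\D$ and the expression in parentheses is harmonic. So \eqref{eq:project} gives the formula for $\Fh[h_t]$.
\end{proof}

\begin{remark}
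To include the point $U$ of \eqref{eq:field} in the coupling, sample it from $N(\Fh)$ using independent randomness. Proposition~\ref{prop:local} then remains true with $U$ added to the conditioning. So $K_t$ is also local for the free boundary field $H=h-m_U$.
\end{remark}

\subsection{Continuity}

\begin{proposition}
\label{prop:cont}
Under $\p$, the process $\Fh[h_t]$ has a modification $\Fh_t$ that is jointly continuous in $(t,z)$.
\end{proposition}

\begin{proof}
Fix $r<r'<1$, and let $c$ denote constants depending only on $r,r',\kappa$. For $|w|=r'$, let $\rho_w$ be a smooth probability density that is radial about $w$ and supported within distance $(1-r')/2$ of $w$. By \eqref{eq:small} there is a deterministic $t_0>0$ such that, for $t\le t_0$, the domain $D_t$ contains the closed disk of radius $(1+r')/2$ and $|f_t(z)|\le r$ for $|z|\le r$. For such $t$, put $A_t=\CC_t-\Fh$. Then
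\[
(h^\circ,\rho_w)=A_t(w)+(h^{(t)},\rho_w).
\]
The left side is a centered Gaussian, with variance $v_0$, say. Given $(\varsigma|_t,A_t)$, the last term is a centered Gaussian with variance $v_0-v$. Since $G_\D-G_{D_t}$ is harmonic in each variable, the mean value property and \eqref{eq:small} give, after decreasing $t_0$ if necessary,
\[
v=(G_\D-G_{D_t})(w,w)=\log\frac{(1-|w|^2)\,|g_t'(w)|}{1-|g_t(w)|^2}\le ct .
\]
Comparing Laplace transforms, we get $\E e^{\lambda A_t(w)}\le e^{c\lambda^2t}$ for all real $\lambda$. Hence $\E A_t(w)^4\le ct^2$. The Poisson formula on the circle $|w|=r'$ then gives $\E\sup_{|z|\le r}|A_t(f_t(z))|^4\le ct^2$.

By \eqref{eq:arrow} and \eqref{eq:small}, on $\{|z|\le r\}$ the function $\Fh[h_t]-\Fh$ differs from $A_t\circ f_t-A_t(0)$ by at most $ct(1+\sup_{|z|\le r}|\nabla\Fh|)$. This supremum has all moments. Using stationarity, we obtain
\[
\E\sup_{|z|\le r}\big|\Fh[h_{s+t}](z)-\Fh[h_s](z)\big|^4\le ct^2\qquad\text{for } s\ge0,\ t\le t_0 .
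\]
Apply Kolmogorov's continuity criterion in the supremum norm, and let $r\uparrow1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, except for scaling]
Sample $(h,\varsigma)$ from $\p$. Let $(g_t)$ be driven by $\varsigma$, let $\nu_t=\nu[h_t]$, and let $\Fh_t$ be as in Proposition~\ref{prop:cont}. Proposition~\ref{prop:limit} gives stationarity, the law of $h_t$, and condition (a). Proposition~\ref{prop:local} gives (b). For each $t$ we have $\nu_t=N(\Fh_t)$ almost surely by Proposition~\ref{prop:bayes}, so Fubini's theorem gives (c).
\end{proof}

\section{$\eta$-DBM scaling}
\label{sec:scaling}

The following proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}
\label{prop:scaling}
The triple constructed in Section~\ref{sec:existence} has $\eta$-DBM scaling.
\end{proposition}

For $\kappa>1$ this amounts to the coordinate change rule for Liouville boundary measures \cite{DS}, from which \cite{MS} deduce it. We give a direct proof, again by Bayes' rule, that is valid for every $\kappa$.

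We identify $\Fh$ and $X$ with their boundary distributions, and extend \eqref{eq:N} to every real distribution $x$ on $\partial\D$ by letting $S_nx$ be its $n$th Fourier partial sum. If $\sigma$ is smooth, then $S_n\sigma\to\sigma$ uniformly, so
\begin{equation}
\label{eq:smooth}
N(x+\sigma)\propto e^{\alpha\sigma}N(x)
\end{equation}
whenever either side exists. We first show that $N$ is local on a set of full measure, and then compute how it changes under a diffeomorphism.

\begin{lemma}
\label{lem:germ}
There is a Borel set $\CS$ of distributions, invariant under adding smooth functions, that almost surely contains $\Fh$ and on which $N$ exists. If $x,\wt x\in\CS$ agree on an open arc $J$, then $N(x)\propto N(\wt x)$ on $J$.
\end{lemma}

\begin{proof}
By \eqref{eq:likelihood}, $L_n=M_n(\Fh)(\partial\D)$ is the density of $(\zeta_1,\dots,\zeta_n)$ with respect to the law of $(\beta_1,\dots,\beta_n)$. So $1/L_n$ is a positive martingale, and $L_n\to L\in(0,\infty]$ almost surely. Given $U$, the event $\{L<\infty\}$ is a tail event of $(\beta_k)$. By rotation invariance its conditional probability does not depend on $U$, so its probability is $0$ or $1$.

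On a compact set that avoids $U$, the sums $S_n\Gamma(\cdot,U)$ are uniformly bounded. There $M_n(\Fh)$ is at most a constant times $M_n(X)$, whose total mass is a positive martingale and hence almost surely bounded. With Proposition~\ref{prop:bayes}, this shows that one of the following holds almost surely for $x=\Fh$:
\begin{enumerate}
\item[(i)] $M_n(x)$ converges weakly to a finite nonzero measure;
\item[(ii)] $M_n(x)(\partial\D)\to\infty$, and there is a point $v$ such that $M_n(x)$ stays bounded on every compact set avoiding $v$. In this case $N(x)$ is the point mass at $v$.
\end{enumerate}
Let $\CS$ be the set of $x$ that satisfy the same alternative as $\Fh$ and whose Fourier coefficients $\hat x(k)$ tend to $0$. Only the last claim of the lemma remains to be checked.

Let $y=x-\wt x$ and $\chi\in C_c^\infty(J)$. Since $\chi y=0$, expanding both factors in Fourier series gives
\[
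|\chi S_ny|=|\chi S_ny-S_n(\chi y)|\le\sum_j2|j|\,|\hat\chi(j)|\sup_{|k|\ge n-|j|}|\hat y(k)|\to0 .
\]
(This is Riemann's localization principle.) So $dM_n(x)/dM_n(\wt x)\to1$ locally uniformly on $J$. In case (i), the two limit measures agree on $J$. In case (ii), the two sequences are unbounded near the same point of $J$, or near none. Either way, $N(x)\propto N(\wt x)$ on $J$.
\end{proof}

\begin{lemma}
\label{lem:diffeo}
Let $\psi$ be a smooth diffeomorphism of $\partial\D$. Almost surely, $\Fh\circ\psi\in\CS$ and
\[
\psi^*N(\Fh)\propto|\psi'|^{1+\alpha^2}N(\Fh\circ\psi).
\]
\end{lemma}

\begin{proof}
The covariance of $X\circ\psi$ minus that of $X$ is the smooth symmetric kernel
\[
R(u,v)=-2\log\Big|\frac{\psi(u)-\psi(v)}{u-v}\Big|,\qquad R(u,u)=-2\log|\psi'(u)| .
\]
Expand $R=\sum_{j,l}r_{jl}\,b_j\otimes b_l$ in the real trigonometric basis. Put $R_2=\sum_{j,l}|r_{jl}|\,b_j\otimes b_j$ and $R_1=R+R_2$. Both kernels have rapidly decaying coefficients, and both are positive semidefinite by diagonal dominance. They are therefore the covariances of smooth centered Gaussian functions $Z_1,Z_2$, which we take independent of $X$. Then $X+Z_1$ and $X\circ\psi+Z_2$ have the same covariance, $\Gamma+R_1$.

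Let $V$ be an independent uniform point of $\partial\D$, and set $\sigma_i=Z_i+\alpha R_i(\cdot,V)$ and
\begin{align*}
x_1&=X+\alpha\Gamma(\cdot,V), & y_1&=x_1+\sigma_1,\\
x_2&=X+\alpha\Gamma(\cdot,\psi(V)), & y_2&=x_2\circ\psi+\sigma_2 .
\end{align*}
Given $V$, each $y_i$ is Gaussian with covariance $\Gamma+R_1$ and mean $\alpha(\Gamma+R_1)(\cdot,V)$. So $(y_1,V)$ and $(y_2,V)$ have the same law. In particular $y_2\in\CS$ almost surely.

We compute the conditional law of $V$ in both descriptions. By Proposition~\ref{prop:bayes}, its law given $x_1$ is $N(x_1)$. Since $\psi(V)$ has density $1/|\psi'\circ\psi^{-1}|$, the law of $V$ given $x_2$ is proportional to $|\psi'|^{-1}\psi^*N(x_2)$. Given $V=u$, the function $\sigma_i$ is independent of $x_i$. By the Cameron--Martin theorem, it has density $\exp(\alpha\sigma_i(u)-\alpha^2R_i(u,u)/2)$ with respect to the law of $Z_i$. Bayes' rule and \eqref{eq:smooth} now show that the law of $V$ given $(x_i,\sigma_i)$ is proportional to
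\[
e^{-\alpha^2R_1(u,u)/2}\,N(y_1)\quad(i=1),\qquad e^{-\alpha^2R_2(u,u)/2}\,|\psi'|^{-1}\,\psi^*N(y_2\circ\psi^{-1})\quad(i=2).
\]
Each expression depends only on $y_i$, so it also describes the law of $V$ given $y_i$. The two joint laws coincide, and hence almost surely
\[
\psi^*N(y_2\circ\psi^{-1})\propto|\psi'|\,e^{-\alpha^2R(u,u)/2}N(y_2)=|\psi'|^{1+\alpha^2}N(y_2).
\]
Removing $\sigma_2$ from both sides by \eqref{eq:smooth} proves the lemma with $x_2$ in place of $\Fh$. The laws of $x_2$ and $\Fh$ are mutually absolutely continuous, because $\psi(V)$ has a positive density.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scaling}]
In the setting of Definition~\ref{def:scaling}, both $\Fh_t$ and $\wt\Fh_t$ have the law of $\Fh$, and almost surely $\nu_t=N(\Fh_t)$ and $\wt\nu_t=N(\wt\Fh_t)$. By Schwarz reflection, $\psi$ extends conformally across $I$. Let $J$ be an open arc with $\ol J\subset I$, and extend $\psi|_{\ol J}$ to a smooth diffeomorphism $\psi_J$ of $\partial\D$. Put $x=\Fh_t\circ\psi_J+Q\log|\psi_J'|$. By Lemma~\ref{lem:diffeo} and \eqref{eq:smooth}, almost surely $x\in\CS$ and
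\begin{equation}
\label{eq:exponent}
\psi_J^*\nu_t\propto|\psi_J'|^{1+\alpha^2-\alpha Q}N(x),\qquad\text{where}\quad 1+\alpha^2-\alpha Q=\frac32+\frac3\kappa=2+\eta .
\end{equation}

The Taylor coefficients of $\Fh_t$ are almost surely $O(k^{-1/3})$. So $\Fh_t=\re F'$ for a function $F$ that is holomorphic in $\D$ and continuous on $\ol\D$. Writing $\Fh_t\circ\psi=\re\big((F\circ\psi)'/\psi'\big)$, we see that $u\mapsto\Fh_t(\psi(ru))$ converges to $\Fh_t\circ\psi_J$ as a distribution on $J$ when $r\uparrow1$. On the event \eqref{eq:event}, the distributions $x$ and $\wt\Fh_t$ therefore agree on $J$, and Lemma~\ref{lem:germ} gives $N(x)\propto\wt\nu_t$ on $J$. By \eqref{eq:exponent}, $\psi^*\nu_t\propto|\psi'|^{2+\eta}\,\wt\nu_t$ on $J$.

Finally, let $J$ increase to $I$ along a sequence. The constant of proportionality does not change once $\wt\nu_t(J)>0$, so the relation holds on $I$.
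\end{proof}

\section{Open questions}

Like the original proof, ours produces $\p$ as a subsequential limit. It does not address two questions raised in \cite[Section 9]{MS}: whether $\p_\delta$ converges as $\delta\to0$, and for which $\kappa$ the driving measure is a function of $h$ under $\p$.

\end{document}
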